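# Two loops implying almost all periods: short proofs of Blokh's theorems on tree maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a continuous self-map of a compact tree $X$ with $End(X)$ endpoints. In Section 2 we give a short proof of a theorem of Blokh, with better constants:

1. if $f$ has a cycle whose period $n>1$ has all its prime divisors greater than $End(X)$, then every $N\ge (End(X)+1)n-1$ is a period of $f$, and $h(f)\ge(\ln 2)/n$;
2. if $1\le n\le End(X)$ and $E$ is the set of periods of an interval map, then $\{1\}\cup nE$ is the set of periods of a self-map of $X$.

Both conclusions of statement 1 come from two explicit loops of intervals with coprime lengths. In Section 3 we reprove Blokh's description of zero entropy tree maps by snowflakes, without appeal to the spectral decomposition or to a horseshoe theorem.

## 0. Introduction

A *tree* is a compact connected graph which has at least one edge and contains no circle. All maps in this paper are continuous. By Sharkovskii's theorem [S], an interval map with a cycle of odd period greater than 1 has cycles of all large periods. The possible sets of periods were later found for maps of the letter Y [ALM] and of stars [Ba]. Misiurewicz conjectured that on any given graph some finite list of periods $1,2,\dots,L$ forces all periods. Blokh [B] settled this for trees by determining which periods force all but finitely many others. We prove his theorem in the following form.

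**Theorem 1.** *Let $X$ be a tree.*

1. *Suppose that $f:X\to X$ has a cycle of period $n>1$ and that every prime divisor of $n$ exceeds $End(X)$. Then $f$ has a cycle of every period $N\ge (End(X)+1)n-1$, and $h(f)\ge (\ln 2)/n$.*
2. *If $1\le n\le End(X)$ and $g:[0,1]\to[0,1]$ is given, then some $f:X\to X$ has $P(f)=\{1\}\cup nP(g)$.*

With $e=End(X)$, the conclusions in [B] are that every $N>2e(n-1)$ is a period and that $h(f)\ge \ln 2/(ne-1)$. They follow from ours, since
$$2e(n-1)+1-\big((e+1)n-1\big)=(e-1)(n-2)\ge0\qquad\text{and}\qquad n\le ne-1 .$$

**Corollary 1.** *Let $p>End(X)$ be prime. If $1,2,\dots,(End(X)+1)p-2$ are periods of $f$, then $P(f)=\mathbb N$.*

We keep several ideas of [B]: the basic point, the self-map of the set of orbit points nearest to it, and the use of a long stay near the basic point to identify a least period. Blokh then merges subtrees until some interval covers the basic point, and lets images grow until they contain the whole orbit. We need neither process. A single pair of orbit points is followed once around the cycle, and this closes a loop of length exactly $n$. His two lemmas on pulling back subdivided intervals are replaced by one application of the intermediate value theorem.

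Two loops of coprime lengths were used for stars by Baldwin [Ba]. Lemma 2 is a form of [B, Lemma 2], and treating oriented coverings through retractions is close to the positive coverings of Alsedà and Ruette [AR]. Alsedà and Ye [AY] showed that any cycle of period greater than 1 with *no division* forces a cofinite set of periods, and used this to simplify earlier proofs. Our Step 2 is a no-division argument, although it needs no theory of divisions. Such cycles are known to give $h(f)\ge(\ln 2)/End(X)$ (see [R, Theorem 4.68]), so we claim no novelty for our entropy estimate. Our account of [AY] rests on its abstract and on [R].

The second theorem of [B] extends Block's simple periodic orbits [Bl] to trees. Write $[A]$ for the smallest connected set containing $A\subset X$, and call $A$ *surrounding* if $[A]\setminus A$ is connected. A *cycle of sets of period $m$* is a family of pairwise disjoint connected sets $V_i$, $i\in\mathbb Z/m$, with $fV_i\subset V_{i+1}$. A periodic orbit $Q$ of period $n$ is a *snowflake* if there are integers $1=m_0<\dots<m_k=n$, each dividing the next, and cycles of sets $(Y^i_t)$ of periods $m_i$, such that:

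- $Y^0_0=\bigcup_{j\ge0}f^j[Q]$, and each $Y^k_t$ contains exactly one point of $Q$;
- for $i<k$ and every $t$, the sets $Y^{i+1}_s$ with $s\equiv t \pmod{m_i}$ lie in $Y^i_t$, and their union is surrounding.

Fixed points count as snowflakes, with $k=0$.

**Theorem 2.** *For a tree map $f:X\to X$ the following are equivalent:*

1. *$h(f)=0$;*
2. *every periodic orbit of $f$ is a snowflake;*
3. *the odd part of every period of $f$ is at most $Edg(X)$ and has no prime divisor greater than $End(X)$.*

**Corollary 2.** *A tree map has positive entropy if and only if all multiples of some positive integer are among its periods.*

Our proof of $1\Rightarrow2$ follows Blokh's idea of taking a cycle of sets of least period, but explicit sets replace his use of Zorn's lemma and his case analysis. For $3\Rightarrow1$ he invokes the spectral decomposition. We instead prove the qualitative part of the horseshoe theorem of [M], [LM] directly, by a short count in the spirit of the Sauer–Shelah lemma. For a recent combinatorial description of zero entropy cycles see [JMR].

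The only outside facts we use are the fixed point property of trees and three standard facts about entropy: its definition by separated sets, the identity $h(f^k)=kh(f)$, and the bound $h(g)\ge\ln2$ when $g$ maps each of two disjoint nonempty compact sets over both.

## Notation

- $e=End(X)\ge 2$ is the number of endpoints of $X$, and $Edg(X)$ is the number of its (closed) edges.
- $[a,b]$ is the interval joining $a$ to $b$ in $X$, oriented from $a$ to $b$.
- A *branch at $y$* is a component of $X\setminus\{y\}$.
- $P(f)$ is the set of least periods of the cycles of $f$, and $nE=\{nk:k\in E\}$.
- $h(f)$ is the topological entropy of $f$.

## 1. Preliminary lemmas

For a closed connected set $T\subset X$, the *retraction* onto $T$ sends $x$ to the first point of $T$ on any interval from $x$ to $T$. It is continuous, and it is locally constant outside $T$.

**Property A.** *If $z_1,\dots,z_r\ne y$ and $z_i\notin[y,z_j]$ for $i\ne j$, then $r\le e$.*

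Indeed, prolong each $[y,z_i]$ to an endpoint of $X$. These endpoints are distinct.

**Lemma 1.** *Let $Q$ be a cycle of $f$ of period greater than 1. There is a point $y\in[Q]\setminus Q$ such that $y\in[fy,q]$ for all $q\in Q$.*

*Proof.* Let $\rho$ be the retraction onto $[Q]$ and let $y$ be a fixed point of $\rho f:[Q]\to[Q]$. Since $\rho f=f$ on $Q$, we have $y\notin Q$. Every interval from $fy$ to $Q$ passes through $\rho fy=y$. ∎

As in [B], we call $y$ a *basic point* of $Q$.

For nondegenerate intervals, write $[a,b]\to[c,d]$ if $[c,d]$ is a subinterval of $[fa,fb]$ with the same orientation. A *loop of length $N$* is a chain $J_0\to J_1\to\dots\to J_N=J_0$ of oriented intervals.

**Lemma 2.** *Every loop of length $N$ is followed by a periodic point: there is $x$ with $f^ix\in J_i$ for $0\le i\le N$ and $f^Nx=x$.*

*Proof.* Let $\rho_i$ be the retraction onto $J_i$. The map $\rho_if$ sends the initial and terminal points of $J_{i-1}$ to those of $J_i$. Hence
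$$H=(\rho_Nf)\circ\dots\circ(\rho_1f):J_0\to J_0$$
fixes both ends of $J_0$, which we identify with $[0,1]$.

There is a fixed point $x$ near which $H$ is not constant. Otherwise $H(t)-t$ would be strictly decreasing near each of its zeros. It would then be negative just after the zero $0$ and positive just before the next zero, which is impossible.

If $i$ were the first index with $f^ix\notin J_i$, then $\rho_i$ would be constant near $f^ix$, and so $H$ would be constant near $x$. Thus $f^ix\in J_i$ for all $i$, and $f^Nx=Hx=x$. ∎

## 2. Two loops and the periods they force

*Proof of Theorem 1.* We begin with statement 1. Let $Q$ be the cycle of period $n$ and $y$ its basic point. By Lemma 1, for $q\in Q$ the interval $[y,q]$ has an arrow to every nondegenerate subinterval of $[y,fq]$ oriented away from $y$.

**Step 1.** *There is a loop $\alpha$ of length $r\le e$.*

Call $z\in Q$ *inner* if it is the only point of $Q$ on $[y,z]$. By Property A there are at most $e$ inner points. Send each inner point $z$ to the first point of $Q$ on $[y,fz]$, which is again inner. This self-map of a finite set has a cycle $z_0,z_1,\dots,z_r=z_0$ with $r\le e$, and we obtain
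$$\alpha:\quad [y,z_0]\to[y,z_1]\to\dots\to[y,z_r]=[y,z_0].$$
By the hypothesis on $n$, we have $r<n$ and $\gcd(r,n)=1$.

**Step 2.** *There is a loop $\beta$ of length $n$ through an interval of $\alpha$.*

For some $j$ and some $k\ge 0$, the points $f^kz_{j+1}$ and $f^{k+1}z_j$ lie in different branches at $y$. Otherwise, for every $k$, the points
$$f^kz_r,\ f^{k+1}z_{r-1},\ \dots,\ f^{k+r}z_0$$
would lie in one branch. Then $q$ and $f^rq$ would share a branch for every $q\in Q$. As $\gcd(r,n)=1$, all of $Q$ would lie in one branch, contrary to $y\in[Q]$.

Renumber the $z_i$ cyclically so that $j=0$, and put $z=z_1$ and $w=fz_0$. Thus $z\in(y,w]$ and $y\in[f^kz,f^kw]$. In particular $z\ne w$, and after reducing $k$ modulo $n$ we have $1\le k\le n-1$. Set $I=[y,z_0]$ and $J=[z,w]$. Since $f^{n-1}w=z_0$, we obtain a loop of length $n$:
$$\beta:\quad I\to J\to[fz,fw]\to\dots\to[f^{k-1}z,f^{k-1}w]\to[y,f^kw]\to\dots\to[y,f^{n-1}w]=I .$$

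**Step 3.** *The compact sets $S=\bigcup_j[y,z_j]$ and $K=J\cap f^{-(n-1)}I$ are disjoint.*

Since the $z_j$ are inner, $J\cap S=\{z\}$. If $z\in K$, then $f^{n-1}z$ is a point of $Q$ in $I$ and so equals $z_0$. This gives $z=fz_0=w$, which is false.

Both loops start at $I$, so they can be concatenated in any order. An orbit stays in $S$ while it follows $\alpha$, and it is in $K$ one step after it starts to follow $\beta$.

**Step 4.** *Every $N\ge(e+1)n-1$ is a period of $f$.*

Choose $a\in\{1,\dots,r\}$ with $an\equiv N\pmod r$, and write $N=an+br$. Then $N-an\ge n-1$, so $b\ge1$. By Lemma 2 a point $x=f^Nx$ follows $\beta$ $a$ times and then $\alpha$ $b$ times. Hence
$$f^tx\in K\quad\text{for } t=1,\,n+1,\,\dots,\,(a-1)n+1,\qquad\qquad f^tx\in S\quad\text{for } an\le t\le N .$$
Suppose that the period $m$ of $x$ is a proper divisor of $N$. Then $f^{m+1}x=fx\notin S$, so $m<an$. Let $t$ be the largest integer with $t\le m$ and $t\equiv1\pmod n$. Then $f^tx\in K$. But $an\le N-(n-1)\le N-(m-t)\le N$, so $f^tx=f^{N-(m-t)}x\in S$. This contradicts Step 3.

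**Step 5.** *$h(f)\ge(\ln2)/n$.*

For each of the $2^s$ words of $s$ letters in $\alpha,\beta$, take a point following the corresponding loop. Two different words have a common beginning, of duration at most $(s-1)n$, after which one continues with $\alpha$ and the other with $\beta$. One step later, one of the two orbits is in $S$ and the other is in $K$. So the $2^s$ points are $(sn,\delta)$-separated for any $0<\delta<\operatorname{dist}(S,K)$. Letting $s\to\infty$ completes the proof of statement 1.

For statement 2 we use a variant of the construction in [B]. Take disjoint intervals $M_i$, $i\in\mathbb Z/n$, each containing an endpoint of $X$ and no branch point. Write $M_i=\{i\}\times[-1,1]$, where $(i,1)$ is that endpoint. Let $R$ be the closed connected set left after removing all the sets $\{i\}\times(-1,1]$, and fix $c\in R$. Define $f$ as follows:

- $f=c$ on $R$;
- for $t\in[0,1]$, put $f(i,t)=(i+1,t)$ if $0\le i<n-1$, and $f(n-1,t)=(0,g(t))$;
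- $f$ maps $\{i\}\times[-1,0]$ homeomorphically onto $[c,f(i,0)]$, with $(i,-1)\mapsto c$.

The map $f$ is continuous and $fM_i\subset R\cup M_{i+1}$. So every cycle other than $\{c\}$ misses $R$ and visits the $M_i$ in cyclic order. The cycles in the invariant set $\bigcup_i\{i\}\times[0,1]$ give exactly the periods $nP(g)$. On any remaining cycle $f$ preserves the order of second coordinates within each $M_i$, so the period is $n$. Since $g$ has a fixed point, $n\in nP(g)$. ∎

Corollary 1 is statement 1 applied with $n=p$.

## 3. Snowflakes and zero entropy

Below, $V$ denotes the union of a cycle of sets $(V_i)$ of period $m$.

**Property B.** *If $V\subset U$, $fU\subset U$ and every component of $U$ meets $V$, then the components of $U$ form a cycle of sets whose period $d$ divides $m$. Two sets $V_i,V_j$ lie in the same component exactly when $i\equiv j\pmod d$.*

Indeed, lying in the same component defines an equivalence relation on $\mathbb Z/m$ which is preserved by $i\mapsto i+1$.

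**Lemma 3.** *Let $m>1$, and let $V$ contain a cycle $Q$ with basic point $y$. Then $y\notin V$. Moreover, $V$ is surrounding if and only if each interval $[y,q]$, $q\in Q$, meets only one of the $V_i$.*

*Proof.* If $y\in V_i$, take $q\in Q\cap V_{i+1}$. Then $y\in[fy,q]\subset V_{i+1}$, which is impossible. So $y\notin V$, and since $y\in[Q]$, the set $V$ is not connected. It follows that the $V_i$ are the components of $V$. Otherwise, by Property B, some component would be the union of a cycle of sets of period $m/d>1$ for $f^d$, containing a cycle of $f^d$. We have just seen that such a union is not connected.

Suppose that $q\in Q\cap V_i$ and $u\in[y,q]\cap V_j$ with $j\ne i$. Then $[u,q]$ contains a point $x\notin V$. The points $x,y\in[V]\setminus V$ are separated by $u\in V$, so $V$ is not surrounding.

Conversely, suppose that each $[y,q]$ meets only one $V_i$. The set $V\cup\bigcup_q[y,q]$ is connected, so any $x\in[V]\setminus V$ lies on some $[y,q]$. Then $[y,x]$ misses $V$, for otherwise $x$ would lie between two points of one $V_i$. Hence $[V]\setminus V$ is connected. ∎

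**Proposition 1.** *If $h(f)=0$, then every cycle $Q$ of $f$ is a snowflake.*

*Proof.* **Step 1.** *Let $V\supset Q$ have period $m>1$. Suppose that no cycle of sets containing $Q$ has a period $d$ with $d\mid m$ and $1<d<m$. Then $V$ is surrounding.*

If not, Lemma 3 gives $q\in Q$ and $u\in V\cap[y,q]$ lying in different sets $V_i$. By Property B, the components of $V\cup\bigcup_{j\ge0}f^j[u,q]$ form a cycle of sets whose period is a proper divisor of $m$. So this set is connected, and it contains $y\in[Q]$. Thus $f^kx=y$ for some $x\in[u,q]$ and some $k$. Here $x\notin V$, because $V$ is invariant and $y\notin V$.

Let $v\in V$. The point $fv$ shares a branch at $y$ with a point of $Q$. Hence $y\in[fy,fv]$, and so $f[y,v]\supset[y,fv]$. By induction every $f^j[y,v]$ contains $y$. Therefore $V\cup\bigcup_jf^j[y,v]$ is connected, and it contains $x\in[Q]$. As $x\notin V$, some $f^j[y,v]$ contains $[y,x]$.

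Taking $v=u$ and $v=f^ku$, we get $a,b\ge1$ with
$$f^a[y,u]\supset[y,x],\qquad f^b[u,x]\supset[y,x].$$
Choose $f^a$-preimages of $y$ and of $x$ in $[y,u]$. They lie outside $V$ and so differ from $u$. The interval joining them is therefore disjoint from $[u,x]$, and $f^{ab}$ maps each of these two intervals over both. This contradicts $h(f)=0$.

**Step 2.** *Construction of the levels.*

Write $Q=\{q_t\}_{t\in\mathbb Z/n}$ with $fq_t=q_{t+1}$. For $d\mid n$ put
$$W^d_t=\bigcup_{k\ge0}f^k\big[\{q_j:\ j\equiv t-k \pmod d\}\big].$$
The union is increasing, so it suffices to take $k$ divisible by $d$. Hence $W^d_t$ is the smallest connected $f^d$-invariant set containing $q_t$. Also $fW^d_t\subset W^d_{t+1}$, and $W^{d'}_t\subset W^d_t$ whenever $d\mid d'$.

Call $d$ *admissible* if $W^d_0,\dots,W^d_{d-1}$ are pairwise disjoint. Both $1$ and $n$ are admissible. Take a chain $1=m_0<\dots<m_k=n$ of admissible numbers, each dividing the next, which cannot be refined. Put $Y^i_t=W^{m_i}_t$. Only the surrounding property remains to be checked.

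Fix $i<k$ and $t$, and let $g=f^{m_i}$. The sets $Y^{i+1}_s$ with $s\equiv t\pmod{m_i}$ form a cycle of sets for $g$, of period $m=m_{i+1}/m_i$, containing the $g$-orbit of $q_t$. Suppose that this orbit also lies in a cycle of sets for $g$ of period $d$, with $d\mid m$ and $1<d<m$. By their minimality, the $d$ sets $W^{dm_i}_s$ with $s\equiv t\pmod {m_i}$ are then pairwise disjoint.

It follows that $dm_i$ is admissible. Indeed, two intersecting sets $W^{dm_i}_s$, $W^{dm_i}_{s'}$ have $s\equiv s'\pmod{m_i}$, and an iterate of $f$ shifts both indices into the class of $t$. This would refine the chain. So Step 1 applies to $g$ and gives the surrounding property. ∎

**Proposition 2.** *If $h(f)>0$, then every prime $p$ divides some period of $f$.*

*Proof.* **Step 1.** *Some edge contains two disjoint intervals $I,J$ such that an iterate of $f$ maps each of them over both.*

Suppose not. Let $\mathcal A$ be a finite partition of $X$ into connected sets of diameter less than $\varepsilon$, each contained in an edge. For $\Phi\subset\mathcal A$, call $A\in\Phi$ *full in $\Phi$* if some $f^jA$ with $j\ge1$ meets every member of $\Phi$.

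At most $D=4Edg(X)$ sets are full in a given $\Phi$. Otherwise five of them, $B_1,\dots,B_5$, lie in this order on one edge. None is a single point, since each has an image meeting all five. So $I=\overline{B_2}$ and $J=\overline{B_4}$ are disjoint intervals. Some images $f^aI$ and $f^bJ$ meet both $B_1$ and $B_5$, and therefore contain $I\cup J$. Then $f^{ab}$ maps each of $I,J$ over both, contrary to our assumption.

An *itinerary* is a word $A_0\dots A_{N-1}$ in $\mathcal A$ such that some $x$ has $f^tx\in A_t$ for all $t<N$. Given an itinerary, let $\Phi_t$ be the set of all $A$ for which $A_0\dots A_{t-1}A$ is an itinerary. If $\Phi_s=\Phi_t$ with $s<t$, then $f^{t-s}A_s$ meets every member of $\Phi_s$, so $A_s$ is full in $\Phi_s$.

Thus $A_s$ is full in $\Phi_s$ except possibly at the last occurrence of each value of $\Phi_s$. There are at most $c=2^{|\mathcal A|}$ such exceptional times. Since $\Phi_s$ depends only on the earlier letters, an itinerary is determined by its exceptional times and letters, together with one of at most $D$ choices at each other time. So there are at most $(N|\mathcal A|+1)^cD^N$ itineraries of length $N$.

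The points of an $(N,\varepsilon)$-separated set have distinct itineraries, and therefore $h(f)\le\ln D$. The same argument applies to every iterate $f^L$. It gives $Lh(f)\le\ln D$ for all $L$, so $h(f)=0$, a contradiction.

**Step 2.** *Construction of the cycle.*

Let $g$ be the iterate found in Step 1. Shrink $I$ and $J$ so that $g$ maps the two ends of each onto the two ends of the original interval $[I\cup J]$. Then each of $I,J$, with either orientation, has a $g$-arrow to each of $I,J$, suitably oriented. Reversing the source of an arrow reverses its target. So going twice around the cyclic word $JI\dots I$ of length $p$ gives a loop.

By Lemma 2 there is a periodic point $x$ with $g^tx\in J$ exactly when $p\mid t$. Its $g$-period is divisible by $p$, and hence so is its $f$-period. ∎

*Proof of Theorem 2.* Consider the auxiliary statement

> $3'$. No period of $f$ has a prime divisor greater than $e$.

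Proposition 1 gives $1\Rightarrow2$, and Proposition 2 gives $3'\Rightarrow1$.

For $2\Rightarrow3'$, let $Q$ be a snowflake. The sets of level $i+1$ inside $Y^i_0$ form a surrounding cycle of sets for $f^{m_i}$. Pick a point of $Q$ in each of them. By Lemma 3 and Property A, $m_{i+1}/m_i\le e$. The period of $Q$ is the product of these ratios, so $3'$ holds.

Thus $1$, $2$ and $3'$ are equivalent. Clearly $3\Rightarrow3'$. It remains to show that if $h(f)=0$ and $2^lm\in P(f)$ with $m$ odd, then $m\le Edg(X)$.

The map $f^{2^l}$ has zero entropy and a cycle $Q$ of period $m$. This cycle is a snowflake, and all its ratios $m_{i+1}/m_i$ are odd, hence at least 3. Suppose that distinct points $a,b\in Q$ lie on one edge. Consider the last level at which they belong to the same set. Inside that set, $a$, $b$ and some third point $c\in Q$ belong to three different sets of the next level.

Let $y$ be the corresponding basic point. By Lemma 3, none of $a,b,c$ lies on the interval from $y$ to another, so none lies between the other two. But $(a,b)$ contains no branch point, so one of $a,b,c$ does lie between the other two. This contradiction shows that each edge contains at most one point of $Q$. Hence $m\le Edg(X)$. ∎

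*Proof of Corollary 2.* If all multiples of some integer are periods, then statement 3 of Theorem 2 fails, so $h(f)>0$. Conversely, let $h(f)>0$ and take a prime $p>e$. By Proposition 2 some $f^k$ has a cycle of period $p$. By Theorem 1, $f^k$ then has all periods $N\ge N_0$ for some $N_0$. A point of $f^k$-period $N$ with $k\mid N$ has $f$-period $kN$. So all multiples of $k^2N_0$ are periods of $f$. ∎

## References

[ALM] L. Alsedà, J. Llibre, M. Misiurewicz, *Periodic orbits of maps of Y*, Trans. Amer. Math. Soc. **313** (1989), 475–538.

[AR] L. Alsedà, S. Ruette, *Rotation sets for graph maps of degree 1*, Ann. Inst. Fourier **58** (2008), 1233–1294.

[AY] L. Alsedà, X. Ye, *No division and the set of periods for tree maps*, Ergodic Theory Dynam. Systems **15** (1995), 221–237.

[Ba] S. Baldwin, *An extension of Šarkovskii's theorem to the n-od*, Ergodic Theory Dynam. Systems **11** (1991), 249–271.

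[Bl] L. Block, *Simple periodic orbits of mappings of the interval*, Trans. Amer. Math. Soc. **254** (1979), 391–398.

[B] A. M. Blokh, *Periods implying almost all periods, trees with snowflakes, and zero entropy maps*, Stony Brook IMS Preprint 1991/13, arXiv:math/9201289.

[JMR] D. Juher, F. Mañosas, D. Rojas, *Zero entropy cycles on trees: from topology to combinatorics and an application to star maps*, arXiv:2603.17598.

[LM] J. Llibre, M. Misiurewicz, *Horseshoes, entropy and periods for graph maps*, Topology **32** (1993), 649–664.

[M] M. Misiurewicz, *Horseshoes for mappings of the interval*, Bull. Acad. Polon. Sci. Sér. Sci. Math. **27** (1979), 167–169.

[R] S. Ruette, *Chaos on the interval*, arXiv:1504.03001.

[S] A. N. Sharkovskii, *Coexistence of cycles of a continuous map of a line into itself*, Ukrain. Mat. Zh. **16** (1964), 61–71.
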